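\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bH}{\mathbf H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lessapprox}
\DeclareMathOperator*{\avg}{avg}

\title[Scattering on honeycomb and square lattices]{On small data scattering for the discrete nonlinear Schr\"odinger equation on honeycomb and square lattices}
\author{Claude}
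\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrete nonlinear Schr\"odinger equation on a honeycomb lattice is a basic model for nonlinear waves in graphene-like media. Hong, Tadano and Yang showed that its free waves decay like $|t|^{-2/3}$, proved small data scattering for powers $p>3$, and conjectured that $p>\frac52$ suffices. We prove this conjecture for small data in a weighted $\ell^2$ space, together with decay at the exact linear rate, and we obtain the same result on $\Z^2$ (Theorem \ref{thm:main}). In particular, the cubic equation is covered on both lattices. Scattering holds uniformly in frequency, and our estimate to this effect fails for every $p\le\frac52$ (Theorem \ref{thm:sharp}). The proof replaces the missing vector field by a Morrey-type norm of the profile. This norm is propagated by expanding the nonlinear term into harmonics and counting the places where each harmonic can resonate.
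\end{abstract}

\maketitle

\section{Introduction}

The discrete nonlinear Schr\"odinger equation describes light in arrays of waveguides and condensates in deep optical lattices, and in both settings the relevant nonlinearity is cubic \cite{Kev}. Among planar lattices, the honeycomb has a special place. It carries the tight-binding model of graphene \cite{Wal}, which has been derived rigorously from a continuum operator \cite{FLW}, and its two energy bands meet conically at the Dirac points.

A first question about such a model is whether a small localized wave eventually behaves like a free one. On a lattice this is harder than on $\R^d$, for two reasons. The dispersion relation is degenerate, so that free waves form caustics on which they decay slowly. Moreover, several frequencies travel with the same group velocity, so that even a gauge invariant nonlinearity creates new frequencies. In this article we answer the question on two planar lattices, for all powers that make the nonlinear potential of a free wave integrable in time.

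\subsection{The nonlinear tight-binding model}
It is convenient to realize the honeycomb lattice as the graph
$$\bH=\big\{x\in\Z^3:\ x_1+x_2+x_3\in\{0,1\}\big\}$$
with the edges inherited from $\Z^3$. Every site has exactly one edge in each coordinate direction. Let $A$ be the adjacency operator and let $\Delta=4(A-3)$, as in \cite{HTY}. On $\Z^2$, $\Delta$ denotes the usual nearest neighbor Laplacian. We consider
\begin{equation}\label{NLS}
i\partial_tu=-\Delta u+\cN(u),\qquad \cN(u)=\pm|u|^{p-1}u,\qquad u(0)=u_0 .
\end{equation}
The $\ell^2$ norm is conserved and controls the $\ell^\infty$ norm, and $\Delta$ is bounded on every polynomially weighted $\ell^2$ space. Hence \eqref{NLS} is globally well-posed in these spaces.

We identify $u:\bH\to\mathbb C$ with the $\mathbb C^2$-valued function $(u(x_1,x_2,\nu-x_1-x_2))_{\nu=0,1}$ on $\Z^2$, and \emph{for any vector $x\in\R^2$ we write $x_3=-x_1-x_2$}. With $\hat u(\xi)=\sum u(x)e^{-ix\cdot\xi}$, the operator $A$ has symbol
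$$A(\xi)=\begin{bmatrix}0&\omega\\ \bar\omega&0\end{bmatrix},\qquad \omega=1+e^{i\xi_1}+e^{i\xi_2},\qquad \xi\in\T^2=(\R/2\pi\Z)^2.$$
Its eigenvalues are $\pm\varphi$, where $\varphi=|\omega|$ is comparable to the distance to the two Dirac points. After a change of phase and a rescaling of time and amplitude, \eqref{NLS} becomes
\begin{equation}\label{Duhamel}
\boxed{\quad u(t)=U(t)u_0-i\int_0^tU(t-s)\cN(u(s))\,ds,\qquad U(t)=e^{itA}.\quad}
\end{equation}

\section{Main results}

On $\Z^2$, Stefanov and Kevrekidis \cite{SK} proved the $|t|^{-2/3}$ dispersion estimate. They deduced global Strichartz bounds for small $\ell^2$ data when $p\ge4$ (see also \cite{Wang}), and decay in $\ell^r$, $2<r\le4$, for small $\ell^{4/3}$ data when $p>3$. On $\bH$, Hong, Tadano and Yang \cite{HTY} found the same linear rate and proved small data scattering for $p>3$. The number $3$ is the Strauss exponent for this decay rate. However, $|u|^{p-1}$ is integrable in time for a free wave as soon as $p>\frac52$. For this reason it is conjectured in \cite[Section 2.3]{HTY} that small data scatter for all $p>\frac52$, and the gap is attributed to the absence of an analogue of the vector field $x+2it\nabla$. In one dimension the corresponding threshold is $4$, and Mielke and Patz \cite{MP} reached it for oscillator chains by means of sharp $\ell^r$ bounds for the linear flow. To our knowledge, it has not been reached for \eqref{NLS} in two dimensions.

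\subsection{Small data scattering}
Our first result establishes the conjecture.

\begin{theorem}[Linear decay and scattering]\label{thm:main}
Consider \eqref{NLS} on $\bH$ or on $\Z^2$, with either sign. Let $p>\frac52$ and $0<\gamma<\gamma_p:=\frac23(p-\frac52)$. If $\epsilon:=\|\la x\ra^2u_0\|_{\ell^2}$ is sufficiently small, then for all $t\in\R$,
\begin{equation}\label{decay}
\|u(t)\|_{\ell^\infty}\lesssim\epsilon\la t\ra^{-2/3},\qquad \|u(t)-e^{it\Delta}u_0\|_{\ell^\infty}\lesssim\epsilon^p\la t\ra^{-2/3}.
\end{equation}
Moreover, there are $u_\pm\in\ell^2$ such that for $\pm t\ge0$,
\begin{equation}\label{scatter}
\|e^{-it\Delta}u(t)-u_\pm\|_{\ell^2}\lesssim\big\|\big(e^{-it\Delta}u(t)-u_\pm\big)^\wedge\big\|_{L^\infty(\T^2)}\lesssim\epsilon^p\la t\ra^{-\gamma}.
\end{equation}
\end{theorem}

\begin{remark}
$(i)$ The rate $\frac23$ is attained by free waves, and hence by nonlinear ones, in view of the second bound in \eqref{decay}.\\
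$(ii)$ Interpolation with the mass gives $\|u(t)\|_{\ell^r}\lesssim\epsilon\la t\ra^{-\frac43(\frac12-\frac1r)}$ for all $2\le r\le\infty$. For $p>3$ and a range of finite $r$, this is proved in \cite{HTY} for the larger class of data that are small in $\ell^{r'}$.
\end{remark}

\subsection{Optimality of the exponent}
Our second result shows that \eqref{scatter} does not extend to any smaller power, even with a slower rate.

\begin{theorem}[Failure for $p\le\frac52$]\label{thm:sharp}
Let $1<p\le\frac52$. On either lattice there are a rapidly decreasing $u_0$ and $b>1$ such that the solutions $u^\epsilon$ with data $\epsilon u_0$ satisfy, for all large $T$,
$$\lim_{\epsilon\to0}\epsilon^{-p}\big\|\big(e^{-ibT\Delta}u^\epsilon(bT)-e^{-iT\Delta}u^\epsilon(T)\big)^\wedge\big\|_{L^\infty}\gtrsim T^{\frac23(\frac52-p)}.$$
\end{theorem}

This does not exclude scattering in $\ell^2$ alone for $2<p\le\frac52$, which we leave open.

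\begin{remark}[Ideas of the proof]
For a free wave, the $L^1_t\ell^1_x$ norm of $\cN(u)$ over $[S,2S]$ is of order $S^{3-p}$. Thus, for $p$ near $\frac52$, oscillation must supply a factor $S^{-1/2}$. Along a lattice line, a free wave is locally a combination of $e^{i(\pm\phi_1\pm\phi_2)}$ with two explicit phases, so $\cN(u)$ is a sum of harmonics $e^{i(m_1\phi_1+m_2\phi_2)}$. Gauge invariance makes $m_1$ and $m_2$ odd. Consequently each harmonic has a given frequency only on a thin set of velocities, and the resonant set never has to be computed. This argument needs half a derivative of the Fourier transform of the profile on every ball, which we recover from local smoothing. It also needs local $\ell^6$ bounds, which we recover from a frequency localized pointwise estimate.
\end{remark}

\begin{remark}[Related methods]
The approach is in the spirit of space-time resonances \cite{Ger} and of testing by wave packets \cite{IT}. Fourier expansion of a homogeneous nonlinearity was used in scattering theory in \cite{MM}, and Morrey norms on the Fourier side appear in \cite{MS}. The telescoping in Section \ref{sec:packets} is modeled on paralinearization \cite{Bony}. Lemma \ref{lem:Kato} is a form of the sharp Kato smoothing estimate \cite{KPV}. The kernel formula in Appendix \ref{app:kernel} rests on classical identities \cite{Wat} (see \cite{Sad} for other Bessel-type formulas for lattice propagators), and we claim no novelty for it.
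\end{remark}

\subsection{Notations}
We write $\la x\ra=(1+|x|^2)^{1/2}$, and $\avg$ denotes a mean value. For a ball, interval or rectangle $D$, $2D$ is the concentric double. For a time $s$ and a set $D$ of velocities, $sD$ is the set of $y\in\Z^2$ with $y/s\in D$. If $B\subset\T^2$ is a ball of radius $r\le1$, then $\chi_B$ is a standard cut-off equal to $1$ on $B$ and supported in $2B$. For $r>1$ we put $\chi_B=1$. The multiplier with symbol $b$ is $b(D)$, and $P_B=\chi_B(D)$.

In Sections \ref{sec:packets}--\ref{sec:pointwise}, $\eta>0$ is a small constant and $S$ is large depending on $\eta$. We write $X\les Y$ if $X\lesssim_\eta S^{C\eta}Y$ with an absolute constant $C$, so that powers of $\log S$ are absorbed. A quantity is \emph{negligible} if it is $O(S^{-N})$ for every $N$.

\subsection{Organization of the paper}
Section \ref{sec:reduction} states two estimates for the nonlinear term on a dyadic time interval. Section \ref{sec:packets} decomposes this term into wave packets, and the two estimates are proved in Sections \ref{sec:profile} and \ref{sec:pointwise}. The theorems follow in Sections \ref{sec:main} and \ref{sec:sharp}. Two elementary computations are placed in the appendices. We work on $\bH$; the square lattice requires only the simplifications listed in Section \ref{sec:square}.

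\section{Reduction to the dyadic estimates}\label{sec:reduction}

\subsection{Weights and the linear flow}
Free waves fill the hexagon $\max_j|x_j|\le t$. They are larger near its edges and largest near its corners. To quantify this, set
$$\lambda(t,n)=\min\Big\{1,\Big(\frac{||n|-t|}{t}+t^{-2/3}\Big)^{1/2}\Big\},$$
which equals $1$ for $0\le t\le1$. Since $x_1+x_2+x_3=0$, the largest of the three numbers $\lambda(t,x_j)$ is always $\sim1$. Let $\kappa=\kappa(t,x)$ be the middle one, and define
$$W(t,x)=\la t\ra^{-1}\prod_{j=1}^3\lambda(t,x_j)^{-1/2},\qquad \Gamma_r(t,x)=W(t,x)+\la t\ra^{-3/4}\,\frac{\min(r,\kappa)^{1/2}}{\kappa^{3/4}}.$$
Then $\la t\ra^{-1}\le W\le\Gamma_r\lesssim\la t\ra^{-2/3}$. The mean of $\lambda(t,\cdot)^{-1}$ over an interval is bounded by a constant times its infimum. It follows that for every disc $D$,
\begin{equation}\label{A1}
\avg_{D}\Gamma_r(t,\cdot)\lesssim\inf_D\Gamma_r(t,\cdot).
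\end{equation}
Directly from the definitions, we also have
\begin{equation}\label{shift}
\Gamma_r(t-a,x-y)\lesssim\big\la(a+|y|)\la t\ra^{-1/3}\big\ra^{1/2}\,\Gamma_r(t,x)\qquad(0\le a\le t/2).
\end{equation}
Both inequalities hold for $W$ as well.

We use the classical uniform bound (see \cite[Chapter 11]{Olv}) for the Bessel functions $J_n(\tau)=\frac1{2\pi}\int_\T e^{i(n\vartheta-\tau\sin\vartheta)}d\vartheta$, $n\in\Z$, $\tau\ge0$:
\begin{equation}\label{Bessel}
|J_n(\tau)|\lesssim_N\la\tau\ra^{-1/2}\lambda(\tau,n)^{-1/2}\big(1+(|n|-\tau)_+\la\tau\ra^{-1/3}\big)^{-N}.
\end{equation}
By a \emph{Bessel kernel} we mean $\cJ(\tau,x)=\la\tau\ra^{1/2}\prod_{j=1}^3J_{x_j+\nu_j}(\tau)$ with integers $|\nu_j|\le2$. Thus $|\cJ|\lesssim W$. The next lemma is proved in Appendix \ref{app:kernel}.

\begin{lemma}[Kernel of the flow]\label{lem:kernel}
Let $\mathfrak m$ be the measure $a^{-1/2}(1+a)^{-1}da$ plus a unit mass at $a=1$. For $t\ge0$, every entry of the kernel of $U(t)-1_{t<1}\mathrm{Id}$ is a finite sum of terms
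$$\int_{[0,t]}b(t,a)\,\cJ(t-a,x)\,d\mathfrak m(a),\qquad |b|\lesssim1 .$$
Moreover, $|\hat\cJ(\tau,\xi)|\lesssim\varphi(\xi)^{-1/2}$.
\end{lemma}

Using \eqref{shift} for $a\le t/2$ and $\Gamma_r\lesssim\la t-a\ra^{-2/3}$ for $a>t/2$, we get
\begin{equation}\label{delay}
\int_{[0,t]}\Gamma_r(t-a,x)\,d\mathfrak m(a)\lesssim\Gamma_r(t,x),
\end{equation}
and likewise for $W$. In particular, the kernel of $U(t)$ is $O(W(t,x))$.

\subsection{The norms}
We use the seminorm
\begin{equation}\label{semi}
[f]=\sup_{R\ge1}R^{1/2}\|f\|_{\ell^2(|x|\ge R)}\sim\sup_{h\ne0}|h|^{-1/2}\|\hat f(\cdot+h)-\hat f\|_{L^2}.
\end{equation}
With suprema over all balls $B\subset\T^2$ of radius $0<r\le2$, define
$$\|f\|_{\cM}=\|\hat f\|_{L^\infty}+\sup_B\frac{[P_Bf]}{r^{1/2}},\qquad \|u\|_{\cP_t}=\sup_{B,\,x}\frac{|P_Bu(x)|}{\Gamma_r(t,x)},$$
$$\boxed{\quad\|u\|_{X_t}=\|U(-t)u\|_{\cM}+\|u\|_{\cP_t}.\quad}$$
Taking $r=2$ shows that $\|u\|_{\ell^\infty}\lesssim\la t\ra^{-2/3}\|u\|_{X_t}$.

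\begin{lemma}[Localized sources]\label{lem:data}
For $0\le s\le t$, $\|U(t-s)h\|_{X_t}\lesssim\|(\la y\ra^{1/2}+s)h\|_{\ell^1}$.
\end{lemma}

\begin{proof}
It suffices to consider a unit mass $h$ at $y$. Let $f=U(-s)h$ and $L=\la y\ra+s$. Then $|\hat f|\le1$ and $|\nabla\hat f|\lesssim L$. Hence $\|\chi_B\hat f\|_2\lesssim r$ and $\|\nabla(\chi_B\hat f)\|_2\lesssim L$, so that $[P_Bf]\lesssim(rL)^{1/2}$. Next, $W(t-s,x-y)\lesssim(\la y\ra^{1/2}+s)W(t,x)$. This follows from \eqref{shift} if $s\le t/2$, and from $\la t\ra^{-1}\le W\lesssim1$ otherwise. By \eqref{A1} the bound survives the application of $P_B$.
\end{proof}

Fix a smooth $\psi(v)$ equal to $1$ for $\max_j|v_j|\le1.05$ and supported in $\max_j|v_j|\le1.1$. Let $S$ be large, and let $u(s)$, $s\in[S,2S]$, be any measurable family with $\|u(s)\|_{X_s}\le1$. Put
$$F(s,y)=1_{[S,2S]}(s)\,\psi(y/s)\,\cN(u(s,y)),\qquad \cD F=\int U(-s)F(s)\,ds.$$
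Theorem \ref{thm:main} will follow from the next two statements, in which $p>\frac52$ and $\gamma<\gamma_p$.

\begin{proposition}[Profile estimate]\label{prop:profile}
$\|\cD F\|_\cM\lesssim S^{-\gamma}$.
\end{proposition}

\begin{proposition}[Pointwise estimate]\label{prop:pointwise}
$\|\int_0^tU(t-s)F(s)\,ds\|_{\cP_t}\lesssim S^{-\gamma}$ for all $t\ge S$.
\end{proposition}

\section{Wave packet decomposition of the nonlinear term}\label{sec:packets}

\subsection{Localization in velocity}
At each point of the support of $\psi$, one of the $|v_j|$ is at most $0.55$. We cut $\psi$ into finitely many small pieces and, on each, label that index $3$. This is allowed, since permutations of the coordinates are automorphisms of $\bH$ and change our norms by bounded factors. We then apply in $v_1$ and $v_2$ a Whitney decomposition relative to $\{\pm1\}$, stopped at length $S^{-2/3}$. This writes $\psi$ as a sum of $\les1$ functions $\psi_Q$, supported in rectangles $Q=Q_1\times Q_2$ and smooth at the scale of $Q$. Here $|v_3|\le0.7$ on $2Q$, and
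$$|Q_j|\sim\lambda_j^2,\qquad \lambda(s,sv)\sim\lambda_j\quad(v\in2Q_j),\qquad S^{-1/3}\lesssim\lambda_2\le\lambda_1\le1,$$
for dyadic numbers $\lambda_j$, after exchanging the indices $1$ and $2$ if necessary. Each $Q_j$ is either \emph{interior}, meaning $1-|v|\sim\lambda_j^2$ on $2Q_j$, or \emph{marginal}. In the latter case either $\lambda_j\sim S^{-1/3}$, or $|v|-1\sim\lambda_j^2$ on $2Q_j$. We fix $Q$ until the end of Section \ref{sec:pointwise} and set
$$M=\lambda_1/\lambda_2,\qquad w=S^{-1}(\lambda_1\lambda_2)^{-1/2}.$$
On $sQ$ we have $W\sim w$ and $\kappa\sim\lambda_1$.

Let $\theta(v)=\arccos v$, extended continuously by constants outside $[-1,1]$. Put $\theta_j=\theta(v_j)$ if $j=3$ or $Q_j$ is interior. If $Q_j$ is marginal, let $\theta_j$ be the constant $0$ or $\pi$ according as $v_j>0$ or $v_j<0$. The frequencies that travel with velocity $v$ are approximately those in the set $\Xi(v)$ of the points
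$$\xi_\sigma=(\sigma_1\theta_1-\sigma_3\theta_3,\ \sigma_2\theta_2-\sigma_3\theta_3),\qquad\sigma\in\{\pm1\}^3.$$
For $v=y/s$ and $j=1,2$, let $\phi_j=y_j\theta_j-s\sin\theta_j$. Then $\partial_{y_j}\phi_j=\theta_j$ and $|\partial_{y_j}^{k}\theta_j|\lesssim\lambda_j(S\lambda_j^2)^{-k}$ for $k\ge1$. The derivative of $m\cdot\phi=m_1\phi_1+m_2\phi_2$ in the direction $\mathsf e=(1,-1)$ is
$$k_m(v)=m_1\theta_1-m_2\theta_2\pmod{2\pi}.$$

Let $\delta_0\sim S^{2\eta}(S\lambda_2)^{-1/2}$ be dyadic, and let $\delta_*$ be the maximum of $\delta_0$ and of those $\lambda_j$ for which $Q_j$ is marginal. A \emph{level} is a dyadic $\delta\in[\delta_*,1]$. To each level we attach
$$K=\delta/\delta_0,\qquad n_j=\max(1,\lambda_j/\delta),\qquad \ell_j=S\lambda_j^2/n_j,\qquad \rho_0=(S\delta n_2)^{-1/2}.$$
We divide $Q_j$ into $n_j$ equal intervals $C_j$, and call the products $C=C_1\times C_2$ the \emph{cells} of level $\delta$. The sides of $sC$ are $\sim\ell_j\gtrsim S^{2\eta}/\delta$, and each $\theta_j$ varies by $O(\delta)$ on $2C$. Note that $n_j=1$ if $Q_j$ is marginal.

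\subsection{Amplitudes of the solution}
A \emph{$\delta$-bump at $y$} is a function $b$ on $\T^2$ with $|\partial^\alpha b|\le C_\alpha\delta^{-|\alpha|}$, which is supported within $C\delta$ of $\Xi(y/s)$ and, if $\delta>\delta_*$, vanishes within $\delta/2$ of $\Xi(y/s)$. The constants are large and fixed. For $y\in sQ$, let
$$E_\delta(s,y)=\sup\big\{|b(D)u(s,y)|:\ b\text{ is a $\delta$-bump at }y\big\}.$$

\begin{lemma}\label{lem:E}
$(i)$ $E_\delta\lesssim w+\alpha_\delta\lesssim S^{-2/3}$, where $\alpha_\delta=S^{-3/4}\min(\delta,\lambda_1)^{1/2}\lambda_1^{-3/4}$. In particular, $E_{\delta_0}\les w$ if $\delta_*=\delta_0$.\\
$(ii)$ If $\delta>\delta_0$ and $C$ is a cell of level $r\ge\delta$, then
$$\|E_\delta(s)\|_{\ell^2(sC)}^2\lesssim r/R,\qquad R=S\delta(\lambda_2+\delta).$$
\end{lemma}

\begin{proof}
Part $(i)$ follows from $\|u(s)\|_{\cP_s}\le1$ and \eqref{A1}.

For $(ii)$, all the bumps concerned are supported in eight fixed balls of radius $O(r)$. After splitting them, we may assume that they are supported in one such ball $B$. Let $c>0$ be small. By a smooth cut-off in $x$, write $P_BU(-s)u(s)=f^\flat+f^\sharp$, where $f^\flat$ is supported in $|x|\le cR$ and
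$$\|\hat f^\flat\|_\infty\lesssim1,\qquad\|f^\sharp\|_2^2\lesssim r/R.$$
Write also $U(s)=U^\flat+U^\sharp$, according as $a\le cR$ or $a>cR$ in Lemma \ref{lem:kernel}. The symbol of $U^\sharp$ is $O((R\varphi)^{-1/2})$, and $\int_B\varphi^{-1}\lesssim r$. Hence $h=U(s)f^\sharp+1_B(D)U^\sharp f^\flat$ satisfies $\|h\|_2^2\lesssim r/R$. Now $b(D)u=b(D)h+b(D)U^\flat f^\flat$, and $|b(D)h|\lesssim\delta^2\la\delta\,\cdot\ra^{-3}*|h|$ uniformly in $b$. It remains to show that $b(D)U^\flat f^\flat(y)$ is negligible.

This term is a superposition, of total weight $S^{O(1)}$, of the integrals
$$\int_{\T^3}b(\vartheta_1-\vartheta_3,\vartheta_2-\vartheta_3)\,e^{i\sum_j(z_j\vartheta_j-\tau\sin\vartheta_j)}d\vartheta,\qquad |z_j-y_j|+|\tau-s|\lesssim cR.$$
At each point of the support there is a $j$ such that
\begin{equation}\label{nonstat}
|y_j/s-\cos\vartheta_j|\gtrsim\delta\,(|\sin\vartheta_j|+\lambda_2+\delta).
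\end{equation}
Indeed, if $\delta>\delta_*$, then some $\vartheta_j$ is at distance $\gtrsim\delta$ from $\pm\theta_j$, and \eqref{nonstat} follows from the product formula for $\cos\theta_j-\cos\vartheta_j$. For marginal $Q_j$ we use here that $\delta\ge\lambda_j$, and that $\delta\gg\lambda_j$ if $\lambda_j\sim S^{-1/3}$. If $\delta=\delta_*>\delta_0$, then $|y_j/s|-1\sim\delta^2$ for some $j$, and \eqref{nonstat} holds for every $\vartheta_j$.

We cut the integral into cubes of side $c\delta$ and integrate by parts in the appropriate $\vartheta_j$. Each step gains $(S\delta^2(\lambda_2+\delta))^{-1}\lesssim S^{-4\eta}$.
\end{proof}

\subsection{Expansion into harmonics}
For $a=(a_\sigma)_{\sigma\in\{\pm1\}^2}\in\mathbb C^4$, define $c_m(a)$ by
$$\cN\Big(\sum_\sigma a_\sigma e^{i\sigma\cdot\phi}\Big)=\sum_mc_m(a)e^{im\cdot\phi},\qquad\phi\in\T^2.$$
The left side changes sign when $\pi$ is added to $\phi_1$ or to $\phi_2$. Thus only $m\in(2\Z+1)^2$ occur, and $m$ always ranges over this set. We call a nonnegative sequence $(g_m)$ \emph{admissible} if
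$$g_m\lesssim|m|^{-5/2}\qquad\text{and}\qquad\sum_{|m|\sim H}g_m^2\lesssim H^{-4}\quad\text{for all }H\ge1.$$
The following lemma is proved in Appendix \ref{app:harmonics}.

\begin{lemma}\label{lem:harm}
For $a,a'\in\mathbb C^4$ there is an admissible sequence, with uniform constants, such that
$$|c_m(a)|\le g_m|m|^{-1}|a|^p,\qquad |c_m(a)-c_m(a')|\le g_m(|a|+|a'|)^{p-1}|a-a'|.$$
\end{lemma}

For a level $\delta'>\delta_0$, let $Z_{\delta'}=E_{\delta'}1_{\{E_{\delta'}>C_0w\}}$, with $C_0$ so large that $Z_{\delta'}\lesssim\alpha_{\delta'}$. For a level $\delta$, with sums over the levels $\delta'\in(\delta_0,\delta]$, define on $sQ$
$$\rho=\sum_{\delta'}\frac{\delta'}\delta E_{\delta'},\qquad G=\frac{w^{5/2}}K+G_1,\qquad G_1=\Big(w^{3/2}+\sum_{\delta'}Z_{\delta'}^{3/2}\Big)\rho .$$
These functions are extended by zero outside $sQ$.

A \emph{packet} of level $\delta$ at time $s$ is a function $\pi$ supported in $sQ\cap(y_\pi+\Z\mathsf e)$, for some $y_\pi\in sQ$, of the form
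\begin{equation}\label{packet}
\pi(y_\pi+n\mathsf e)=e^{ink_\pi}\Psi_\pi(\delta n),\qquad k_\pi=k_m(y_\pi/s),
\end{equation}
with $\Psi_\pi$ in a bounded subset of $C_c^\infty(\R)$. We call $m$ its harmonic and $k_\pi$ its frequency, and we require $|m|\le K$ if $\delta<1$.

\begin{proposition}[Wave packet decomposition]\label{prop:packets}
Each component of $\psi_Q(y/s)\cN(u(s,y))$ equals $S^{-\gamma_p}\sum_\delta F^\delta$, where $F^\delta(s)$ is a sum of packets of level $\delta$, with $O(S^2)$ packets for each harmonic. Moreover,
\begin{equation}\label{majorant}
\sum_{\pi\text{ of harmonic }m}|\pi(y)|\les g_m(s,y)\,G(s,y),
\end{equation}
where $(g_m(s,y))_m$ is admissible for each $(s,y)$.
\end{proposition}

\begin{proof}
Let $\beta_\delta=1-\prod_\sigma(1-\chi_{B(\xi_\sigma(y/s),2\delta)})$ for each level, and let $\beta_{\delta_*/2}=0$. Note that $\beta_1=1$. Using the cut-offs $\chi_{B(\xi_\sigma,4\delta)}$ successively, split $\beta_\delta-\beta_{\delta/2}=\sum_\sigma b_{\delta,\sigma}(y,\xi)$, where $b_{\delta,\sigma}$ is supported within $O(\delta)$ of $\xi_\sigma$. For the chosen component of $u$, put
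$$a_{\delta,\sigma}(y)=e^{-i(\sigma_1\phi_1+\sigma_2\phi_2)}\,b_{\delta,\sigma}(y,D)u(y),\qquad a^\delta=\Big(\sum_{\delta'\le\delta}\sum_{\sigma_3}a_{\delta',\sigma}\Big)_{\sigma_1,\sigma_2}\in\mathbb C^4.$$
Then $\cN(u)=\sum_mc_m(a^1)e^{im\cdot\phi}$.

On the support of $b_{\delta,\sigma}$ we have $\xi\cdot\mathsf e=\sigma_1\theta_1-\sigma_2\theta_2+O(\delta)$. Also, a unit step in $y$ moves $\xi_\sigma$ by $O(1/(S\lambda_2))\ll\delta^2$. Therefore $a_{\delta,\sigma}(y+\mathsf e)-a_{\delta,\sigma}(y)=\delta\,b(D)u(y)$ for a $\delta$-bump $b$. The same holds at points within $O(1/\delta)$ of $y$, since the translation can be absorbed into $b$. Hence, if $y\in sQ$ and $y',y''\in y+\Z\mathsf e$ are within $O(1/\delta)$ of $y$, then
\begin{equation}\label{amp}
|a^\delta(y')|\lesssim V:=\sum_{\delta'\le\delta}E_{\delta'}(y),\qquad |a^\delta(y')-a^{\delta/2}(y'')|\lesssim V':=\sum_{\delta'\le\delta}\frac{\delta'}\delta E_{\delta'}(y).
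\end{equation}

Take $\chi_0\in C_c^\infty(-1,1)$ with $\sum_n\chi_0(\cdot-n)=1$. Let $y^n$ be the point of $y+\Z\mathsf e$ with first coordinate $n/\delta$, and set
$$\cN_\delta(y)=\sum_n\chi_0(\delta y_1-n)\sum_{|m|\le K}c_m(a^\delta(y^n))\,e^{im\cdot\phi(y)},$$
where the restriction on $m$ is dropped if $\delta=1$. Then $\cN_1=\cN(u)$. With $\cN_{\delta_*/2}=0$, define $F^\delta=S^{\gamma_p}\psi_Q(y/s)(\cN_\delta-\cN_{\delta/2})$. On each line, $F^\delta$ is a linear combination of the functions
$$\psi_Q(y/s)\,\chi_0(\delta y_1-n)\,\chi_0(\tfrac\delta2y_1-n')\,e^{im\cdot\phi(y)}.$$
These have the form \eqref{packet}, because $|m|/(S\lambda_2)\lesssim\delta^2$ for $|m|\le K$; for $\delta=1$ they live on one site.

By Lemma \ref{lem:harm} and \eqref{amp}, the coefficient is $O(S^{\gamma_p}g_mV^{p-1}V')$. For the harmonics $|m|>K/2$, which are absent from $\cN_{\delta/2}$, we use here that $V/K\le V'$. By Lemma \ref{lem:E}$(i)$,
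$$V^{p-1}\les S^{-\gamma_p}V^{3/2},\qquad V\les w+\sum Z_{\delta'},\qquad V'\les w/K+\rho .$$
Finally, $w/K\le\rho$ wherever some $Z_{\delta'}$ is nonzero. This gives \eqref{majorant}. Since $G\les S^{-5/3}$, the coefficients are bounded.
\end{proof}

There are $\les1$ pairs $(Q,\delta)$, and $\eta$ is arbitrarily small. So \emph{it suffices to prove Propositions \ref{prop:profile} and \ref{prop:pointwise} for a single $F^\delta$, with the bound $\les1$.}

\subsection{Size of the majorant}
The rectangle $Q$ is itself a cell of level $\max(\delta,\lambda_1)=n_1\delta$. Hence Lemma \ref{lem:E}$(ii)$ gives, for every cell $C$ of level $\delta$,
\begin{equation}\label{rho}
\|\rho(s)\|_{\ell^2(sC)}\les\rho_0,\qquad\|\rho(s)\|_{\ell^2(sQ)}\les n_1^{1/2}\rho_0 .
\end{equation}
From the definitions and $n_1\delta\ge\lambda_1$,
\begin{equation}\label{unit}
Sw^{3/2}(\ell_1\ell_2)^{1/2}\rho_0\le\frac{M^{-1/4}}{n_2},\qquad \frac wK(\ell_1\ell_2)^{1/2}\les\rho_0 .
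\end{equation}
Let $q=Mn_2/n_1=\min(\delta,\lambda_1)/\min(\delta,\lambda_2)$. It is nondecreasing in $\delta$, and $\ell_1/\ell_2=Mq$. We mark the quantities of a level $\delta'\in(\delta_0,\delta]$ with a prime. Direct substitution gives $\alpha_{\delta'}^4\rho_0'^2\le q'w^6\ell_2'^2$. It also gives $\alpha_{\delta'}\lesssim\delta'\rho_0'$, because $n_2'\lesssim(S\lambda_1^3)^{1/2}$. Thus, for a cell $C'$ of level $\delta'$, Lemma \ref{lem:E} yields
\begin{equation}\label{L6}
\|Z_{\delta'}(s)\|_{\ell^6(sC')}^6+\delta^{-2}\|Z_{\delta'}(s)\|_{\ell^\infty}^6\lesssim q'w^6\ell_2'^2 .
\end{equation}
The right side is at most $w^6\ell_1'\ell_2'$. Summing over $C'\subset C$ and using H\"older's inequality, \eqref{rho} and \eqref{unit}, we get
\begin{equation}\label{G43}
\|G(s)\|_{\ell^{4/3}(sC)}\les w^{3/2}(\ell_1\ell_2)^{1/4}\rho_0 .
\end{equation}

Lastly, we count the cells on which a harmonic has its frequency in a given arc $\Omega\subset\T$. The function $k_m$ is linear in $\theta_j$ with slope $|m_j|\ge1$, and it varies by $O(|m|\delta)$ on a cell. So, when the other factor of $C$ is fixed, there are $O((|m_j|^{-1}+\lambda_j)(|m|+|\Omega|/\delta))$ choices of $C_j$. This is trivially true if $n_j=1$. We take the better of $j=1,2$ and use $n_1\le Mn_2$. With $\Lambda_m=\min(1,|m_1|\lambda_1+|m_2|\lambda_2)\ge\lambda_1$, we obtain
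\begin{equation}\label{conic}
\#\{C:\ k_m(2C)\cap\Omega\ne\emptyset\}\lesssim n_2\Big(|m|+\frac{|\Omega|}\delta\Big)\frac{\lambda_1}{\Lambda_m}.
\end{equation}

\section{The profile estimate: Proof of Proposition \ref{prop:profile}}\label{sec:profile}

\subsection{Reduction to sources on tubes}
Let $I\subset[S/4,4S]$ be an interval. A \emph{tube} of radius $\ell$ is a set $\{(s,y):s\in I,\ |y-sv|_\infty\le\ell\}$ with $|v|\lesssim1$. Define
$$\|F\|_{\cT(I)}=\inf\sum_T(|I|\ell_T)^{1/2}\Big(\|F_T\|_{L^2_s\ell^{4/3}_y}+\delta^{-1/2}\|F_T\|_{L^2_s\ell^2_y}\Big),$$
where the infimum is over all decompositions $1_IF=\sum F_T$ with $F_T$ supported in a tube of radius $\ell_T$, $1/\delta\le\ell_T\lesssim S$. This norm is monotone in $|F|$. For an arc $\Omega$, let
$$F_\Omega=\sum_{k_\pi\in\Omega}\pi,\qquad F^*_\Omega=\sum_{k_\pi\in\Omega}|\pi|,$$
the sums being over the packets of $F^\delta$.

\begin{lemma}\label{lem:tubes}
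If $|\Omega|\les\delta$, or if $n_1=1$ and $\Omega$ is arbitrary, then $\|F_\Omega^*\|_{\cT(I)}\les|I|/S$.
\end{lemma}

\begin{proof}
For a cell $C$, let $\rho_C^2=\avg_{s\in I}\|\rho(s)\|^2_{\ell^2(sC)}$. We claim that
\begin{equation}\label{celltube}
\|G_11_{y\in sC}\|_{\cT(I)}\les|I|\,q^{1/4}w^{3/2}(\ell_1\ell_2)^{1/2}\rho_C .
\end{equation}
For the term $w^{3/2}\rho$, cut the set $\{y\in sC\}$ into $O(\delta^2\ell_1\ell_2)$ pieces lying in tubes of radius $\sim1/\delta$, and apply the inequalities of H\"older and Cauchy--Schwarz. For the term $Z_{\delta'}^{3/2}\rho$, use one tube of radius $\sim\ell_1'$ for each cell $C'\subset C$ of level $\delta'$. By \eqref{L6},
$$\ell_1'^{1/2}\Big(\|Z_{\delta'}^{3/2}\|_{\ell^4(sC')}+\delta^{-1/2}\|Z_{\delta'}^{3/2}\|_{\ell^\infty}\Big)\lesssim q^{1/4}w^{3/2}(\ell_1'\ell_2')^{1/2}.$$
H\"older's inequality on each tube and Cauchy--Schwarz over $C'$ give \eqref{celltube}. If $n_1=1$, there is a single cell and $q=M$, so the lemma follows from \eqref{majorant}, \eqref{rho}, \eqref{unit} and \eqref{celltube}.

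Let $n_1>1$. Then $|m|\le K$, so $k_m(y/s)$ varies by $O(\delta)$ over distances $O(1/\delta)$, and after enlarging $\Omega$ by $O(\delta)$ we have
$$F_\Omega^*\les G\sum_mg_m1_{\{k_m(y/s)\in\Omega\}}.$$
For each $m$, the set $\{k_m\in\Omega\}$ occupies a fraction $\les1/n_1$ of $Q$, and it is covered by $\les\delta^2\ell_1\ell_2n_2$ tubes of radius $1/\delta$. So the term $w^{5/2}/K$ in $G$ contributes $\les|I|w^{5/2}K^{-1}\ell_1\ell_2n_2\les|I|/S$, by \eqref{unit}.

For the term $G_1$ and dyadic $H$, let $\nu_H(C)$ be the number of $|m|\sim H$ with $k_m(C)\cap\Omega\neq\emptyset$. By \eqref{conic}, $\sum_C\nu_H(C)\les H^3n_2$. By admissibility, on $sC$ the sum over $m$ is bounded by a constant times
$$\Theta_C=\sum_H\min\big(H^{-5/2}\nu_H(C),\ H^{-2}\nu_H(C)^{1/2}\big).$$
We pair the first entry with the first bound in \eqref{rho}, and the second entry with the second bound:
$$\sum_C\Theta_C\rho_C\les\rho_0\sum_H\min\big(H^{1/2}n_2,\ H^{-1/2}(n_1n_2)^{1/2}\big)\lesssim\rho_0\,n_2\,(n_1/n_2)^{1/4}.$$
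Since $q\,n_1/n_2=M$, the estimates \eqref{celltube} and \eqref{unit} finish the proof.
\end{proof}

\subsection{Local smoothing}

\begin{lemma}\label{lem:Kato}
If $F$ is supported in a tube of radius $\ell\ge1$, then $[\cD F]\lesssim(S\ell)^{1/2}\|F\|_{L^2_s\ell^2_y}$.
\end{lemma}

\begin{proof}
For $R\le10\ell$ in \eqref{semi}, unitarity suffices. For $R>10\ell$, by symmetry we consider the region $|x_1|\ge R/2$. Split $F$ into $O(\ell)$ pieces supported on $y_1=\lfloor sv_1\rfloor+n$, $|n|\le2\ell$. By translation and Cauchy--Schwarz, it is enough to show that the piece with $n=0$ satisfies
\begin{equation}\label{Kato1}
\|\cD F\|_{\ell^2(|x_1|\ge R/4)}\lesssim(S/R)^{1/2}\|F\|_{L^2\ell^2}.
\end{equation}
Fix $\xi_2$, and let $h(s)$ be the Fourier transform in $y_2$ of $F(s,\lfloor sv_1\rfloor,\cdot)$. As a function of $\xi_1\in[-2\pi,2\pi]$, the Fourier transform of $\cD F$ is
$$\Phi(\xi_1)=\sum_\pm\frac12\Big(1\pm\frac{A(\xi)}{\varphi}\Big)\sum_{k\ge0}\frac{(i\xi_1)^k}{k!}\,h_k(\pm\varphi+v_1\xi_1),$$
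where $h_k(\tau)=\int e^{-is\tau}(sv_1-\lfloor sv_1\rfloor)^kh(s)\,ds$.

Let $\|\cdot\|_{V^2}$ be the supremum norm plus the $2$-variation. For real $a,b$ we have $|a-b|^2\le2\big|a|a|-b|b|\big|$. Applying this to the real and imaginary parts of each component, we get
$$\|h_k\|_{V^2}^2\lesssim\|h_k\|_2\|h_k'\|_2\lesssim S\|h\|_2^2.$$
The derivatives of $\pm\varphi+v_1\xi_1$ and of the real and imaginary parts of $\omega/\varphi$ are semi-algebraic functions of $\tan(\xi_1/2)$ of bounded complexity. So these functions have $O(1)$ intervals of monotonicity, uniformly in $\xi_2$ and $v_1$. The $V^2$ norm does not increase under monotone changes of variable, and functions of bounded variation multiply it boundedly. Hence $\|\Phi\|_{V^2}^2\lesssim S\|h\|_2^2$. Finally,
$$\int_{-\pi}^\pi|\Phi(\xi_1+a)-\Phi(\xi_1)|^2d\xi_1\le|a|\,\|\Phi\|_{V^2}^2\qquad(|a|\le1).$$
Averaging over $|a|\le1/R$ and integrating in $\xi_2$ gives \eqref{Kato1}.
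\end{proof}

\subsection{Proof of Proposition \ref{prop:profile}}
For an arc $\Omega$, let $\Pi_\Omega$ be a standard multiplier in $\xi\cdot\mathsf e$, equal to $1$ within $S^\eta\delta$ of $\Omega$ and supported within $2S^\eta\delta$ of $\Omega$. It is the identity if $S^\eta\delta\ge1$. By \eqref{packet}, $(1-\Pi_\Omega)F_\Omega$ is negligible in every weighted $\ell^1$ norm, so Lemma \ref{lem:data} disposes of it.

Partition $\T$ into arcs $\Omega$ of length $\sim\delta$, and put $f_\Omega=\Pi_\Omega\cD F_\Omega$ and $I=[S,2S]$. The supports of the $\hat f_\Omega$ have overlap $\les1$. By H\"older's inequality and Lemma \ref{lem:tubes},
$$\|\hat f_\Omega\|_\infty\le\|F_\Omega\|_{L^1\ell^1}\lesssim\|F_\Omega\|_{\cT(I)}\les1.$$
Next we show that for a ball $B$ of radius $r$,
\begin{equation}\label{strip}
[P_Bf_\Omega]\les\min(r,\delta)^{1/2}.
\end{equation}
Let $\mathcal K$ be the kernel of $P_B\Pi_\Omega$, and let $F_T$ be supported in a tube of radius $\ell\ge1/\delta$. If $r\ge\delta$, then $\sum_z\la\delta z\ra|\mathcal K(z)|\lesssim1$. Applying Lemma \ref{lem:Kato} to the translates of $F_T$, we get $[\cD(\mathcal K*F_T)]\lesssim(S\ell)^{1/2}\|F_T\|_{L^2\ell^2}$.

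If $r<\delta$, then $\mathcal K=\sum_{k\ge0}\mathcal K_k$, with $\mathcal K_k$ supported in $|z|\le2^k/r$ and $|\mathcal K_k|\lesssim2^{-10k}r^2$. The function $\mathcal K_k*F_T$ lives in a tube of radius $\ell+2^k/r$, and by Young's inequality
$$\|\mathcal K_k*F_T\|_{\ell^2}\lesssim2^{-5k}\min(r^{1/2},r\ell^{1/2})\|F_T\|_{\ell^{4/3}}.$$
Thus $[\cD(\mathcal K*F_T)]\lesssim(rS\ell)^{1/2}\|F_T\|_{L^2\ell^{4/3}}$. In both cases Lemma \ref{lem:tubes} gives \eqref{strip}.

Only $\les1+r/\delta$ of the functions $P_Bf_\Omega$ are nonzero. By the difference form of \eqref{semi} and the bounded overlap,
$$\Big[\sum_\Omega P_Bf_\Omega\Big]^2\les(1+r/\delta)\min(r,\delta)\lesssim r .$$
Therefore $\|\cD F^\delta\|_\cM\les1$. \qed

\section{The pointwise estimate: Proof of Proposition \ref{prop:pointwise}}\label{sec:pointwise}

\subsection{Reduction to a Bessel kernel}
Let $B$ have radius $r$. Up to a negligible error, $P_BF^\delta=P_BF_\Omega$ for an arc with $|\Omega|\les r+\delta$. By \eqref{A1} we may then drop $P_B$. We insert Lemma \ref{lem:kernel}, use \eqref{delay}, and rename $t-a$ as $t$. The identity term and the times with $t-s\le1$ occur only if $t\sim S$, and they contribute $\les\sup G\les S^{-5/3}\lesssim W(t,x)$.

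The remaining times are covered by $\les1$ intervals $I\subset[S/4,4S]$, on each of which $t-s\sim\tau\gtrsim1$ and $|I|\sim\min(S,\tau)$. For such an interval,
$$\zeta:=S/t\sim|I|/\tau .$$
It therefore suffices to prove, for fixed $(t,x)$ and $I$, that
\begin{equation}\label{goal}
\boxed{\quad\int_I\ \sum_{k_\pi\in\Omega}\Big|\sum_y\cJ(t-s,x-y)\pi(y)\Big|\,ds\les\Gamma_r(t,x).\quad}
\end{equation}
For the velocity leading from $(s,sv)$ to $(t,x)$ we write
$$v'=\frac{x-sv}{t-s},\qquad\theta_j'=\theta(v_j'),\qquad\lambda_j'=\lambda(t-s,x_j-sv_j).$$

\subsection{Averages of the weight}
Let $D$ be a bounded square of side at least $4/S$, or the double $2C$ of a cell. Define
$$\lambda_j^*=\sup_{I\times D}\lambda_j',\qquad\mu_j=\zeta^{-1/2}\lambda_j^*,\qquad\varpi_D(s)=\Big(\avg_{y\in sD}\prod_j\lambda_j'^{-2}\Big)^{1/4}.$$

\begin{lemma}\label{lem:weights}
$(i)$ $\lambda_j^*\gtrsim\lambda(t,x_j)$. If $\mu_j\ll1$, then on $I\times D$ the numbers $v_j$, $v_j'$ and $x_j/t$ lie within $O(\mu_j^2)$ of the same point $\pm1$. If $D=2C$, then $\mu_1\gtrsim\lambda_1$, $\mu_2\gtrsim\lambda_2$ and $\mu_3\gtrsim1$.\\
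$(ii)$ $\avg_I\varpi_D^2\les(\lambda_1^*\lambda_2^*\lambda_3^*)^{-1}$.
\end{lemma}

\begin{proof}
Let $L_j^\pm=(t-s)\mp(x_j-y_j)$, where $y=sv$, and write $\{L\}=|L|+\tau^{1/3}$.

$(i)$ If $\lambda_j^*\ll1$, then $|L_j^\pm|\lesssim\tau\lambda_j^{*2}$ on $I\times D$ for one choice of sign. For fixed $v$ this is an affine function of $s$. Its slope and its value at $s=0$ therefore satisfy $|1\mp v_j|\lesssim\mu_j^2$ and $|t\mp x_j|\lesssim t\lambda_j^{*2}$. Together with $\lambda_j^*\gtrsim t^{-1/3}$, this gives all the claims.

$(ii)$ At most two of the $\lambda_j'$ are small, $\lambda_j'^{-2}\lesssim1+\sum_\pm\tau/\{L_j^\pm\}$, and $\sup\{L_j^\pm\}\gtrsim\tau\lambda_j^{*2}$. We use one elementary fact: if an affine function $L$ varies by $O(S)$ on an interval, then the mean of $1/\{L\}$ is $\les1/\sup\{L\}$. It suffices to treat a product $1/(\{L_i\}\{L_j\})$ with $i\ne j$, single factors being easier.

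Unless $D=2C$, $\ell_2\ll\ell_1$ and $\{i,j\}=\{1,3\}$, the set $sD$ fills a fixed proportion of the parallelogram defined by its ranges in $y_i$ and $y_j$. The mean over $sD$ is then $\les(\sup_{sD}\{L_i\}\,\sup_{sD}\{L_j\})^{-1}$. We take the square root, apply Cauchy--Schwarz in $s$, and use the elementary fact along the rays on which $\{L_i\}$ and $\{L_j\}$ attain their maxima. This proves the claim.

In the remaining case $|v_2|$ is close to $1$. If $\tau\lambda_j^{*2}\gg|I|$ for $j=1$ or $3$, then $|I|\sim S$ and $\lambda_j'\sim\lambda_j^*$ throughout, so only one factor has to be averaged. Otherwise, one of $L_1\pm L_3$ is a function $L_0$ of $(s,y_2)$ alone. Its slope along rays is $\pm v_2$ plus an even integer, so $\sup\{L_0\}\gtrsim|I|\gtrsim\tau\max(\lambda_1^*,\lambda_3^*)^2$. The inequality
$$\frac1{\{L_1\}\{L_3\}}\lesssim\frac1{\{L_0\}}\Big(\frac1{\{L_1\}}+\frac1{\{L_3\}}\Big)$$
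now reduces this case to the previous one.
\end{proof}

Applying H\"older's inequality and Lemma \ref{lem:weights} on each tube, we obtain for any $F$
\begin{equation}\label{trivial}
\int_I\sum_yW(t-s,x-y)|F|\,ds\les\frac S{|I|}\,\|F\|_{\cT(I)}\,W(t,x).
\end{equation}
By Lemma \ref{lem:tubes}, this proves \eqref{goal} if $r\le\delta$ or $n_1=1$. From now on $\delta<\min(r,\lambda_1)$. In particular, $Q_1$ is interior and $|m|\le K$.

\subsection{Resonant cells}

\begin{lemma}\label{lem:resonant}
The inner sum in \eqref{goal} is $O(S^{-N}W(t,x))$ for every $N$, unless there is $v$ with $|sv-y_\pi|_\infty\le S^\eta/\delta$ such that, for some choice of signs and for $j=1,2$,
\begin{equation}\label{resonance}
k_\pi=\pm\theta_1'\pm\theta_2'+O(S^\eta\delta),\qquad|x_j-sv_j|\le t-s+CS^\eta(\tau^{1/3}+\delta^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Note that $W(t-s,x-y)\lesssim(S+|y|)W(t,x)$. If $|x_j-y_{\pi,j}|>t-s+S^\eta(\tau^{1/3}+\delta^{-1})$ for $j=1$ or $2$, the claim follows from \eqref{Bessel}. Otherwise the second condition holds for every admitted $v$, and we suppose that the first always fails.

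The third factor of $\cJ$ is constant on the line of $\pi$. In the integral for the $j$-th factor, $j=1,2$, cut $\T$ smoothly into arcs of length $\delta$. Call an arc near if it comes within $S^\eta\delta$ of $\pm\theta_j'$ for an admitted $v$. On any other arc, for $y$ in the support of $\pi$, the derivative of the phase has size $\gtrsim S^\eta(\delta^{-1}+\tau\delta(|\sin\vartheta|+\delta))$. Such an arc contributes $O((S^\eta+\tau\delta^3)^{-N})$ for every $N$, which is $O((S\tau)^{-N})$ for every $N$ since $\delta\ge S^{-1/2}$.

By \eqref{Bessel} and convolution, the sum over the near arcs is $O(S\tau^{-1/2}\lambda_j'^{-1/2})$ on the whole line. The product of the two near parts is a superposition of $e^{-in(\vartheta_1-\vartheta_2)}$ with $\vartheta_1-\vartheta_2$ at distance $\gg S^\eta\delta$ from $k_\pi$. It therefore annihilates $\Pi_{\{k_\pi\}}\pi$, while $(1-\Pi_{\{k_\pi\}})\pi$ is negligible in every weighted $\ell^1$ norm.
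\end{proof}

We call a cell $C$ \emph{resonant} for $m$ at time $s$ if it contains $y_\pi/s$ for a packet of harmonic $m$ that satisfies $k_\pi\in\Omega$ and \eqref{resonance}. Since $\ell_j\gg S^\eta/\delta$, that packet is supported in $s(2C)$, the point $v$ lies in $2C$, and $k_m(v)=k_\pi+O(S^\eta\delta)$.

We sort the cells into classes according to the dyadic sizes of $\lambda_1^*,\lambda_2^*,\lambda_3^*$ for $D=2C$. There are $\les1$ classes, because $\tau\lambda_j^{*2}\gtrsim1$ varies by $O(S)$ up to a bounded factor. We fix one class.

\begin{lemma}[Number of resonant cells]\label{lem:count}
For each $m$, the mean over $s\in I$ of the number of resonant cells in the class is
$$\les|m|\min\big(n_1,\ n_2\mu_2/\lambda_2\big).$$
\end{lemma}

\begin{proof}
We refer to the two entries as the first and the second bound. In proving the second we may assume $\mu_2\ll1$, since otherwise it follows from the first. Note that $n_2+\mu_2/\delta\lesssim n_2\mu_2/\lambda_2$. Put $d=CS^\eta|m|\delta$. If $d\ge1$, the total number of cells is $\les|m|n_2$. So let $d<1$.

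Fix the signs in \eqref{resonance}, and write the resonance condition as $h_1=h_2+O(S^\eta\delta)$, where $h_j(s,v_j)=m_j\theta_j\pm\theta_j'$. Let $\cA_j=\cA_j(s,C_j)\subset\T$ be the $d$-neighborhood of $h_j(s,2C_j)$. For a resonant cell, $|\cA_1\cap\cA_2|\ge d$. We count such pairs $(C_1,C_2)$, among the intervals that occur in the class.

If $n_j>1$, let $X_j=|\partial\theta_j'/\partial\theta_j|$. It vanishes for $|v_j'|>1$, while for $|v_j'|<1$,
$$X_j=\frac{s\,(1-v_j^2)^{1/2}}{(t-s)(1-v_j'^2)^{1/2}}.$$
In the latter region, differentiation at fixed $v_j$ gives
\begin{equation}\label{slopes}
|I|\,|\partial_s\theta_j'|\sim X_j\frac{|v_j-x_j/t|}{\lambda_j},\qquad\partial_s\log X_j=\frac1s+\frac{1-v_jv_j'}{(t-s)(1-v_j'^2)}\gtrsim\frac1{|I|}.
\end{equation}
Also, $\theta_j'$ is monotone in $s$ and in $v_j$, with values in $[0,\pi]$.

Call $C_j$ \emph{caustic} at time $s$ if $n_j>1$ and $|m_j|/10\le X_j\le10|m_j|$ on $2C_j$, and \emph{regular} otherwise. For a caustic interval, $|\cA_j|\sim d$. Since $X_j^2$ is piecewise rational of bounded degree, all but $O(1)$ of the regular intervals lie in $O(1)$ intervals on which $h_j$ is monotone with $|\partial h_j/\partial\theta_j|\ge|m_j|/2$. The total variation of $h_j$ is $O(1+|m_j|\lambda_j)$. Hence we have the following.
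\begin{itemize}
\item[(R)] At any time, an arc of length $L\ge d$ meets $\cA_j$ for $\les|m|(|m_j|^{-1}+\lambda_j)L/d$ regular intervals $C_j$.
\end{itemize}
For an interval $C_j$ with center $v_j$, put $\mathfrak s_j=|m_j||v_j-x_j/t|/\lambda_j$. By \eqref{slopes}, $|I||\partial_sh_j(s,v_j)|\sim\mathfrak s_j$ whenever $C_j$ is caustic. The centers of the $C_1$ are $\sim\lambda_1\delta$ apart, so that
\begin{equation}\label{sweep}
\sum_{C_1}\min(1,L/\mathfrak s_1)\les L/\delta\qquad(L\ge\delta).
\end{equation}

\textit{\underline{Case 1} ($C_1$ is regular)} By (R), there are $\les|m|n_2$ pairs with $C_2$ caustic. If two arcs meet, one contains an endpoint of the other, so by (R) there are $\les|m|(n_1+n_2)$ pairs with $C_2$ regular. This is the first bound. For the second, the monotonicity of $\theta_2'$ and Lemma \ref{lem:weights}$(i)$ give $\sum_{C_2}|\cA_2|\lesssim n_2d+\mu_2$. By (R), the number of pairs is $\les|m|n_2+\mu_2/\delta$.

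\textit{\underline{Case 2} ($C_1$ is caustic and $C_2$ is regular)} By (R), each $C_1$ has
$$\les\min\big(n_2,\ |m|(|m_2|^{-1}+\lambda_2)\big)$$
partners, which gives the first bound. For the second, all the $\cA_2$ lie at all times in one arc of length $O(L_0+d)$, where $L_0=\min(1,|m_2|\lambda_2+\mu_2)$. By \eqref{sweep}, the mean number of caustic $C_1$ for which $\cA_1$ meets this arc is $\les(L_0+d)/\delta$. Since $L_0(|m_2|^{-1}+\lambda_2)\lesssim\mu_2$, the mean number of pairs is $\les|m|(\mu_2/\delta+n_2)$.

\textit{\underline{Case 3} (both are caustic)} Suppose first that $\mathfrak s_1\gg\mathfrak s_2$. The relevant times lie in $O(1)$ intervals on which $h_1-h_2$, evaluated at the centers, has time derivative $\sim\mathfrak s_1/|I|$ in absolute value. So the pair is counted for a fraction $O(d/\mathfrak s_1)$ of $I$. By \eqref{sweep}, these pairs contribute $\les|m|n_2$.

The other pairs involve $N_j$ intervals $C_j$, where $N_2\le n_2=\lambda_2/\delta$ and $N_1\le n_1$. If $\mu_2\ll1$, then $\mathfrak s_2\lesssim|m_2|\mu_2^2/\lambda_2$ by Lemma \ref{lem:weights}$(i)$, and hence $N_1\lesssim1+|m_2|\mu_2^2/(\lambda_2\delta)$. Let $\mathfrak n_j(s,\beta)$ be the number of these intervals that are caustic and have $\beta\in\cA_j$. We claim that
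\begin{equation}\label{energy}
\avg_I\int_\T\mathfrak n_j^2\,d\beta\les\frac{d^2N_j}{|m_j|\delta}.
\end{equation}
The set $\{|m_j|/10\le X_j\le10|m_j|\}$ has $O(1)$ components. So, in expanding the square, it suffices to count two intervals only when they lie in the same component. Let $a\neq b$ be the values of $\theta_j$ at their centers. The difference of the values of $\theta_j'$ is $f(s)=|\int_a^bX_j\,d\theta_j|\le\pi$, and $f\sim|m_j||a-b|$ at the times counted. By \eqref{slopes}, $f'\gtrsim f/|I|$ on the time interval where both centers have $|v_j'|<1$. The two arcs meet only if $f$ is within $O(d)$ of one of $O(1)$ fixed values. This happens for a fraction $O(d/(|m_j||a-b|))$ of $I$. Summing over $a$ and $b$, which are $\sim\delta$ separated, and adding the diagonal, we obtain \eqref{energy}.

The number of pairs is at most $d^{-1}\int\mathfrak n_1\mathfrak n_2\,d\beta$. By Cauchy--Schwarz and \eqref{energy}, its mean is $\les|m|(N_1N_2/|m_2|)^{1/2}$. This satisfies both bounds.
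\end{proof}

\subsection{Proof of Proposition \ref{prop:pointwise}}
Let $\kappa=\kappa(t,x)$, let $\kappa^*$ be the middle one of the $\lambda_j^*$, and put $\mu=\min_j\mu_j$ and $r^*=\min(r,\kappa^*)$. By Lemma \ref{lem:weights}$(i)$,
\begin{equation}\label{stars}
\lambda_1^*\lambda_2^*\lambda_3^*\sim\zeta^{1/2}\mu\kappa^*,\qquad\frac{r^*}{\kappa^*}\lesssim\frac{\min(r,\kappa)}\kappa,\qquad\min(\lambda_1,\mu_2)\lesssim\min(\lambda_1,\mu).
\end{equation}
If $\kappa^*\ll1$, then two of the $v_j'$ are within $O(\kappa^{*2})$ of $\pm1$, and the third is as close to $0$ or $\pm2$. So $\theta_1'$ and $\theta_2'$ are within $O(\kappa^*)$ of $\frac\pi2\Z$. In every case, the packets of the class that satisfy \eqref{resonance} thus have their frequencies in $O(1)$ arcs of length $\les r^*+\delta$. If $r^*\le\delta$, we conclude by \eqref{trivial} and Lemma \ref{lem:tubes}.

Let $r^*>\delta$. By \eqref{majorant}, H\"older's inequality on each cell, \eqref{G43} and \eqref{unit}, the class contributes to \eqref{goal} at most
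\begin{equation}\label{total}
\les\frac{M^{-1/4}}{t\,n_2}\sum_{|m|\le K}|m|^{-5/2}\,\Sigma_m,\qquad\Sigma_m=\avg_{s\in I}\sum_{C\text{ resonant}}\varpi_{2C}(s).
\end{equation}
We apply Cauchy--Schwarz to $\Sigma_m$. One factor is bounded by Lemma \ref{lem:count}. The other is the sum of $\avg_I\varpi_{2C}^2$ over the cells that are resonant at some time, which is bounded by \eqref{conic} and Lemma \ref{lem:weights}$(ii)$. Using $n_1\le Mn_2$ and \eqref{stars}, we find
\begin{equation}\label{Sigma}
\Sigma_m^2\les|m|^2n_2^2\ \frac{\min(r,\kappa)}{\delta\kappa}\ \frac{\lambda_1^{1/2}}{\zeta^{1/2}\lambda_2}\cdot\frac{\lambda_1^{1/2}\min(\lambda_1,\mu)}{\Lambda_m\,\mu}.
\end{equation}
Since $\Lambda_m\ge\lambda_1$, the last fraction is at most $\min(\Lambda_m^{-1/2},\mu^{-1/2})$.

We claim that $\kappa\les\Lambda_m+\mu$ whenever $\Sigma_m\ne0$. We may assume that $\Lambda_m+\mu\le S^{-2\eta}$. Then $\theta_j=\theta_j^0+O(\lambda_j)$ with $\theta_j^0\in\{0,\pi\}$ for $j=1,2$. As $m_1$ and $m_2$ are odd, $k_m=\theta_1^0-\theta_2^0+O(\Lambda_m)$. Moreover, $\mu=\mu_i$ for some $i\in\{1,2\}$, and Lemma \ref{lem:weights}$(i)$ gives $\theta_i'=\theta_i^0+O(\mu)$ and $\lambda(t,x_i)\lesssim\mu$. For the other index $j$, the first condition in \eqref{resonance} then gives $|\theta_j'-\theta_j^0|\les\Lambda_m+\mu$. We combine this with the second condition, with $x_j=sv_j+(t-s)v_j'$, and with $t^{1/3}+\delta^{-1}\lesssim t\lambda_1^2$. It follows that $||x_j|-t|\les t(\Lambda_m+\mu)^2$, which proves the claim.

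So the last fraction in \eqref{Sigma} is $\les\kappa^{-1/2}$. Also $\sum_{|m|\le K}|m|^{-3/2}\lesssim K^{1/2}\lesssim\delta^{1/2}(S\lambda_2)^{1/4}$. Therefore \eqref{total} is
$$\les\frac{M^{-1/4}}t\,(S\lambda_2)^{1/4}\,\frac{\lambda_1^{1/4}}{\zeta^{1/4}\lambda_2^{1/2}}\,\frac{\min(r,\kappa)^{1/2}}{\kappa^{3/4}}=t^{-3/4}\,\frac{\min(r,\kappa)^{1/2}}{\kappa^{3/4}}.$$
This proves \eqref{goal}. \qed

\section{Small data scattering: Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The exterior region}
By time reversal we take $t\ge0$. Let $\varrho(z)=(\log(1+e^{cz}))^4$ with a small $c>0$, so that $0\le\varrho''\le4c\varrho'$. On $\bH\subset\Z^3$, consider $\sum_x\varrho(\pm x_j-1.01t)|u(t,x)|^2$. The nonlinearity does not contribute to its derivative, and $x_j$ changes only along the one edge in direction $j$ at each site. Hence the derivative is at most $(e^{4c}-1.01)\sum\varrho'|u|^2\le0$. It follows that
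\begin{equation}\label{exterior}
\|\la x\ra^2u(t)\|_{\ell^2(\max_j|x_j|\ge1.05t)}\lesssim\epsilon .
\end{equation}

\subsection{The bootstrap argument}
The function $\mathcal X(T)=\sup_{0\le t\le T}\|u(t)\|_{X_t}$ is finite and continuous. Indeed, $\la x\ra^2u$ is continuous in $\ell^2$, this norm dominates $X_t$ for bounded $t$, and $\log\Gamma_r(t,x)$ is continuous in $t$ uniformly in $x$ and $r$.

Fix a large dyadic $S_0$, and let $F_{\rm ext}=(1-1_{s\ge S_0}\psi(y/s))\cN(u)$. By \eqref{exterior}, mass conservation and Cauchy--Schwarz,
$$\|(\la y\ra^{1/2}+s)F_{\rm ext}(s)\|_{\ell^1}\lesssim\epsilon\|u(s)\|_{\ell^\infty}^{p-1}\lesssim\epsilon\,\mathcal X(s)^{p-1}\la s\ra^{-1-\gamma_p}.$$
We treat $F_{\rm ext}$ by Lemma \ref{lem:data}. To the rest of $\cN(u)$ we apply Propositions \ref{prop:profile} and \ref{prop:pointwise} on each dyadic interval, with $u$ replaced by $1_{[t_1,t]}u/\mathcal X(t)$. For $0\le t_1\le t$ this gives
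\begin{equation}\label{closing}
\Big\|\int_{t_1}^tU(t-s)\cN(u(s))\,ds\Big\|_{X_t}\lesssim\la t_1\ra^{-\gamma}\big(\epsilon+\mathcal X(t)\big)\mathcal X(t)^{p-1}.
\end{equation}
Lemma \ref{lem:data} also gives $\|U(t)u_0\|_{X_t}\lesssim\epsilon$. By \eqref{Duhamel} and continuity, $\mathcal X(t)\lesssim\epsilon$ for all $t$ if $\epsilon$ is small. Now \eqref{closing} with $t_1=0$ yields \eqref{decay}. For general $t_1$ it shows that $U(-t)u(t)$ is Cauchy in $\cM$, at the rate stated in \eqref{scatter}.

\subsection{The square lattice}\label{sec:square}
On $\Z^2$, the kernel of $e^{it\Delta}$ is $e^{-4it}i^{x_1+x_2}J_{x_1}(2t)J_{x_2}(2t)$. Multiplication by a unimodular function commutes with $\cN$. So we may assume that \eqref{Duhamel} holds with the symbol $e^{-it(\sin\xi_1+\sin\xi_2)}$ for $U(t)$.

The proof above applies with the third coordinate deleted. That is, we set $\lambda(t,x_3)\equiv1$ and $\theta_3=\vartheta_3=0$, and we take $\max_j$ over $j=1,2$. Lemma \ref{lem:kernel} is replaced by the exact formula $\cJ(t,x)=J_{x_1}(t)J_{x_2}(t)$ for the kernel, with $\mathfrak m$ the unit mass at $0$. Then $|\cJ|\lesssim W$, and $U^\sharp=0$ in Lemma \ref{lem:E}. In Lemma \ref{lem:Kato} there is one band, with phase $-\sin\xi_1-\sin\xi_2$. The exceptional case in Lemma \ref{lem:weights}$(ii)$ does not occur. In \eqref{exterior}, each site has two edges of weight $\frac12$ in each direction. Nothing else changes. \qed

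\section{Optimality of the exponent: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We again use the normalization \eqref{Duhamel}. On bounded time intervals, $u^\epsilon=\epsilon U(t)u_0+O(\epsilon^p)$ in $\ell^1$. So the limit in the theorem equals $\|\hat f_T\|_\infty$, where
$$f_T=\int_T^{bT}U(-s)\,\cN(U(s)u_0)\,ds.$$
At $\xi_*=(\frac\pi2,-\frac\pi2)$ one has, as computed in \cite[Section 6.1]{HTY},
$$\varphi(\xi_*+k)=1-k_1+k_2+\mathcal C(k)+O(|k|^4),\qquad\mathcal C(k)=\tfrac16(k_1^3-k_2^3).$$
Let $\mathbf n(\xi)$ be a smooth unit eigenvector of $A(\xi)$ with eigenvalue $\varphi$ near $\xi_*$. Choose $\hat u_0=\chi_B\mathbf n$ for a small ball $B$ centered at $\xi_*$. For $h$ with $\hat h\in C_c^\infty(\R^2)$, define a test function by $\hat h_T(\xi_*+k)=T^{2/3}\hat h(T^{1/3}k)\mathbf n$. Then $\|\hat h_T\|_{L^1}\lesssim1$.

Put $s=T\sigma$ and $y=-s\nabla\varphi(\xi_*)+T^{1/3}z$, with $1\le\sigma\le2$, and rescale $k$ by $T^{-1/3}$. Up to a common unimodular factor,
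$$T^{2/3}U(s)u_0(y)=\mathcal U(\sigma,z)\,\mathbf n(\xi_*)+o(1),\qquad U(s)h_T(y)=e^{i\sigma\mathcal C(D)}h(z)\,\mathbf n(\xi_*)+o(1),$$
locally uniformly in $z$. Here $\mathcal U(\sigma,\cdot)$ is the kernel of $e^{i\sigma\mathcal C(D)}$, a product of two Airy functions. In the first limit, the large rescaled frequencies are removed by integration by parts, since $|\nabla\mathcal C(k)|\sim|k|^2$. The first expression is bounded, by Lemma \ref{lem:data}, and the second decays rapidly in $z$, uniformly in $T$. By dominated convergence,
$$T^{-\frac23(\frac52-p)}\la f_T,h_T\ra\longrightarrow c\int_1^b\big\la|\mathcal U|^{p-1}\mathcal U(\sigma),\,e^{i\sigma\mathcal C(D)}h\big\ra_{L^2(\R^2)}\,d\sigma,\qquad c\ne0.$$
The function $|\mathcal U|^{p-1}\mathcal U(1)$ is bounded and not identically zero. So we can choose $h$ with a nonzero integrand at $\sigma=1$, and then $b$ close to $1$ with a nonzero integral. As $|\la f_T,h_T\ra|\lesssim\|\hat f_T\|_\infty$, the theorem follows on $\bH$. On $\Z^2$ we take $\xi_*=0$, $\mathbf n=1$ and $\mathcal C(k)=\frac16(k_1^3+k_2^3)$. \qed

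\appendix

\section{Kernel of the linear flow: Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

Write $J_{x_1}J_{x_2}J_{x_3+\nu}$ as an integral over $\T^3$, and substitute $\xi_j=\vartheta_j-\vartheta_3$ for $j=1,2$. Since $\sum\sin\vartheta_j=\varphi\sin(\vartheta_3+\arg\omega)$, we obtain a form of Graf's addition formula:
$$\big(J_{x_1}(\tau)J_{x_2}(\tau)J_{x_3+\nu}(\tau)\big)^\wedge(\xi)=(\bar\omega/\varphi)^\nu J_\nu(\tau\varphi).$$
Every Bessel kernel is $\la\tau\ra^{1/2}$ times a translate of such a product, so $|\hat\cJ|\lesssim\varphi^{-1/2}$. Next, $U(t)=\cos t\varphi+i\frac A\varphi\sin t\varphi$, and comparison of power series gives
$$\cos t\varphi=1+t\int_0^t\frac{\partial_\tau J_0(\tau\varphi)}{\sqrt{t^2-\tau^2}}\,d\tau,\qquad\sin t\varphi=\int_0^t\frac{\partial_\tau(\tau J_1(\tau\varphi))}{\sqrt{t^2-\tau^2}}\,d\tau.$$
Put $a=t-\tau$. For $a\le1$, we differentiate the triple product using $2J_n'=J_{n-1}-J_{n+1}$; the coefficients are $O(\la\tau\ra^{1/2}a^{-1/2})$. If $t\ge1$, we integrate by parts on $0\le\tau\le t-1$. The boundary term at $\tau=0$ cancels the constant $1$. The term at $\tau=t-1$ has coefficient $O(\la\tau\ra^{1/2})$ and gives the unit mass. The new integrands have coefficients at most $t\tau(t^2-\tau^2)^{-3/2}\le\tau^{1/2}a^{-3/2}$. \qed

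\section{Decay of the harmonics: Proof of Lemma \ref{lem:harm}}\label{app:harmonics}

Let $P=\sum_\sigma a_\sigma e^{i\sigma\cdot\phi}$. Let $\mathcal F$ be smooth on $\mathbb C\setminus\{0\}$ and homogeneous of degree $q\ge l-\frac12$, where $l\in\{2,3\}$. For fixed $\phi_2$, the curve $\phi_1\mapsto P$ is an ellipse centered at the origin, with major semi-axis $\mathfrak a\lesssim|a|$. After a shift of $\phi_1$ we have $|P|\ge\mathfrak a|\cos\phi_1|$, and all $\phi_1$-derivatives of $P$ are at most $\mathfrak a$. Hence $\mathcal F(P)\in C^{l-1}$ and
$$|\partial_{\phi_1}^l\mathcal F(P)|\lesssim|a|^q|\cos\phi_1|^{-1/2},\qquad|\partial_{\phi_1}^{l+1}\mathcal F(P)|\lesssim|a|^q|\cos\phi_1|^{-3/2}.$$
We integrate by parts $l$ times, and once more on the set $|\cos\phi_1|\ge\la m_1\ra^{-1}$. This shows that the $m_1$-th Fourier coefficient in $\phi_1$ is $O(|a|^q\la m_1\ra^{-l-1/2})$, uniformly in $\phi_2$. By Plancherel's theorem in $\phi_2$,
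$$\sum_{m_2}|\widehat{\mathcal F(P)}(m)|^2\lesssim|a|^{2q}\la m_1\ra^{-2l-1},$$
and the same holds with the indices exchanged. Thus $|a|^{-q}\la m\ra^{l-2}|\widehat{\mathcal F(P)}(m)|$ satisfies the admissibility bounds.

Taking $\mathcal F=\cN$ and $l=3$ proves the first inequality of the lemma. For the second, write
$$\cN(P)-\cN(P')=\int_0^1D\cN\big(P'+\sigma(P-P')\big)(P-P')\,d\sigma,$$
and take for $\mathcal F$ the entries of $D\cN$, with $l=2$. Multiplication by $P-P'$ or its conjugate shifts $m$ by $O(1)$ and contributes the factor $|a-a'|$. \qed

\end{document}
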